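\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Rea}{Re}
\newcommand{\cn}{\mathbb C}
\newcommand{\zn}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\EE}{\mathcal E}
\newcommand{\JJ}{\mathcal J}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\n}{\mathfrak n}
\newcommand{\U}[1]{\mathrm U(#1)}
\newcommand{\GL}{\mathrm{GL}(n,\cn)}
\newcommand{\pa}{\partial}
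\newcommand{\pb}{\bar\partial}
\newcommand{\dd}{\mathrm d}
\newcommand{\ep}{\varepsilon}
\newcommand{\alg}{\mathrm{alg}}

\begin{document}

\title[Solutions of flag manifold $\sigma$-models]{Explicit solutions, local minima and critical values of flag manifold $\sigma$-models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Bykov's integrable $\sigma$-model on the $2$-sphere when the target is an arbitrary manifold of flags in $\cn^n$: every solution is given by an algebraic formula in freely chosen rational functions. We prove that the instantons are the only local minima of the action, although other solutions can have non-negative second variation. For the full flag manifold of any compact simple Lie group, we obtain a sharp upper bound for the action of a solution in terms of its homotopy class, so that each class has only finitely many critical values.
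\end{abstract}

\maketitle

\section{Introduction}

In \cite{bykov-integrable,bykov-complex}, D.~Bykov found that the $\sigma$-model of maps $X$ from a Riemann surface to a flag manifold has a zero-curvature representation, provided that the target carries its normal metric and the action is taken to be the \emph{$\pb$-energy} $\int|\pb X|^2$. Up to a factor, this is the usual energy plus the integral of a $2$-form. For a Hermitian symmetric target that form is closed, and the solutions are the harmonic maps. For other flag manifolds it is not closed, and it changes the field equation. These models are basic examples of integrable $\sigma$-models with non-symmetric target; see the survey \cite{affleck-bykov-wamer}. They are equivalent \cite{bykov-cyclic} to $\zn_m$-graded models of C.~A.~S.~Young \cite{young}, and they belong to the elliptic integrable systems studied by I.~Khemar \cite{khemar}.

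A first problem for any such model is to \emph{find all its solutions on the $2$-sphere}. For complex projective space, this was done by A.~M.~Din and W.~J.~Zakrzewski \cite{din-zak} and by J.~Eells and J.~C.~Wood \cite{eells-wood}. For Grassmannians, it follows from K.~Uhlenbeck's theory \cite{uhlenbeck}, which was made explicit by M.~J.~Ferreira, B.~A.~Sim\~oes and Wood \cite{fsw} and by M.~Svensson and Wood \cite{svensson-wood}. As far as we know, the only non-symmetric target for which the problem has been solved is $\U3/\U1^3$. There, Bykov \cite{bykov-solutions} used the vanishing of a cubic differential to reduce it to harmonic maps into $\cn P^2$. In \cite[\S 3]{bykov-complex}, he suggested that the zero-curvature representation might give explicit solutions in general. Later \cite{bykov-nilpotent}, he associated one particular solution to each harmonic map into $\U n$ with nilpotent current, leaving open a full analysis of that correspondence.

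Here we solve the problem for \emph{every} manifold $\U n/\U{n_0}\times\dots\times\U{n_{m-1}}$ of flags in $\cn^n$. Theorem \ref{th:all} gives all solutions in terms of unconstrained rational functions, using only differentiation and orthogonal projection.

We then ask which of these solutions are minima. The model admits $m$ complex structures, related by cyclic permutation, whose holomorphic curves are solutions; we call these curves \emph{instantons}. We prove that \emph{every local minimum of the action is an instanton} (Theorem \ref{th:minima}). For Grassmannians, this can be read off from the second variation, see \cite{siu-yau,brs}. For $m\geq3$ it cannot: Example \ref{ex:stable} is a null-homotopic solution which has non-negative second variation and is not an instanton. Our proof therefore uses variations of all orders.

Lastly, we let $G$ be any compact simple Lie group. Suitably normalized, the action of a solution is an integer. When the target is the \emph{full} flag manifold $G/T$, we show that this integer is \emph{bounded above in terms of the homotopy class} (Theorem \ref{th:bound}). For full flags in $\cn^n$ whose line bundles have degrees $q_0,\dots,q_{n-1}$, the action of every solution satisfies
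\begin{equation}\label{two-sided}
\max_j\,(q_0+\dots+q_j)\ \leq\ S(X)\ \leq\ \tfrac12\sum_{j<k}|q_j-q_k|\,,
\end{equation}
and both bounds are sharp. There is no such upper bound for harmonic spheres in $\cn P^2$. Throughout, the domain is $S^2$; we do not address the question, raised in \cite{bykov-solutions}, of finding all solutions on other surfaces.

We begin in \S\ref{sec:alg} with the algebra which relates flags to lattices with a cyclic symmetry. In \S\ref{sec:model}, we describe the model, its instantons and its extended solutions. The explicit formulae are proved in \S\ref{sec:formulae}, and the local minima are found in \S\ref{sec:minima}. In \S\ref{sec:groups}, we pass to general groups and study the values of the action.

\section{Some algebra of lattices and flags}\label{sec:alg}

\subsection{Lattices and loops}

Let $\Omega\U n$ be the group of smooth loops $\Psi:S^1\to\U n$ with $\Psi(1)=I$, and let $\Omega_\alg\U n$ be the subgroup of Laurent polynomials. Give $\HH=\cn^n[t,t^{-1}]$ the $L^2$ inner product of the unit circle, and put $\HH_+=\cn^n[t]$. A \emph{lattice} is a subspace $W$ of $\HH$ with $tW\subset W$ and $t^N\HH_+\subset W\subset t^{-N}\HH_+$ for some $N$.

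By \cite[\S 8.3]{pressley-segal}, each lattice is of the form $W=\Psi\HH_+$ for a unique $\Psi\in\Omega_\alg\U n$. The map $v\mapsto\Psi v$ sends $\cn^n$ onto the orthogonal complement $W\ominus tW$ of $tW$ in $W$, and its inverse is evaluation at $t=1$. In particular, $\Psi$ depends smoothly on $W$.

To calculate $\Psi$ from generators of $W$, we use G.~Segal's factorization \cite{segal} in the form given in \cite{fsw} and \cite[\S\S 2, 4.1]{svensson-wood}. Write $P_0w$ for the coefficient of $t^0$ in $w\in\HH$.

\begin{lemma}\label{le:segal}
Let $W=\sum_b\cn[t]\,w_b+t^N\HH_+$ with $w_b\in\HH_+$. Put $\Psi_0=I$ and, for $i=1,\dots,N$,
$$
\beta_i=\spa_b\{P_0(\Psi_{i-1}^{-1}w_b)\},\qquad \Psi_i=\Psi_{i-1}(\pi_{\beta_i}+t\pi_{\beta_i}^\perp),
$$
where $\pi_\beta$ and $\pi_\beta^\perp$ are the orthogonal projections onto $\beta$ and $\beta^\perp$. Then $W=\Psi_N\HH_+$.
\end{lemma}

\begin{proof}
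The lattices $W_i=W+t^i\HH_+$ satisfy $tW_{i-1}\subset W_i\subset W_{i-1}$, and the $w_b$ span $W_i$ modulo $tW_{i-1}$. So if $W_{i-1}=\Psi_{i-1}\HH_+$, then $\Psi_{i-1}^{-1}W_i=\beta_i+t\HH_+$, that is, $W_i=\Psi_i\HH_+$.
\end{proof}

The \emph{leading spaces} of a lattice $W$ are the subspaces $Z_e=P_0(t^{-e}W\cap\HH_+)$ of $\cn^n$ \ $(e\in\zn)$. They increase with $e$. If $Z_e=\cn^n$, then $t^e\HH_+\subset W$, by downward induction on $e$.

\subsection{Symmetric lattices}

Fix $m\geq2$ and put $\omega=e^{2\pi\mathrm i/m}$. By a \emph{flag} $X$ we mean an ordered orthogonal decomposition $\cn^n=L_0\oplus\dots\oplus L_{m-1}$, in which some summands may be zero. Its \emph{type} is the list of dimensions $n_j=\dim L_j$. The space $\FF$ of flags has one component for each type. We write $\pi_j$ for the projection onto $L_j$, and set
$$
V_j=L_0\oplus\dots\oplus L_j\,,\qquad \gamma_X(t)=\sum_{j=0}^{m-1}t^j\pi_j\,.
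$$
For $g\in\GL$, we denote by $gX$ the flag with filtration $(gV_j)$.

Say that $w\in\HH$ has \emph{class} $j$ if $w(\omega t)=\omega^jw(t)$. Call a lattice \emph{symmetric} if it is invariant under the substitution $t\mapsto\omega t$.

\begin{lemma}\label{le:symmetric}
A lattice $W=\Psi\HH_+$ is symmetric if and only if
\begin{equation}\label{Psi-Phi}
\Psi(t)=\Phi(t^m)\,\gamma_X(t)
\end{equation}
for some $\Phi\in\Omega_\alg\U n$ and some flag $X$. In that case, $L_j$ is the $\omega^j$-eigenspace of\/ $\Psi(\omega)$. It consists of the values at $t=1$ of the elements of class $j$ in $W\ominus tW$, and
\begin{equation}\label{type}
n_j=\sum_{e\equiv j \bmod m}(\dim Z_e-\dim Z_{e-1}).
\end{equation}
\end{lemma}

\begin{proof}
By the uniqueness of $\Psi$, the lattice is symmetric if and only if $\Psi(\omega t)=\Psi(t)\Psi(\omega)$. This follows from \eqref{Psi-Phi}. Conversely, it implies that $\Psi(\omega)^m=I$, so that $\Psi(\omega)=\gamma_X(\omega)$ for a unique flag $X$; then $\Psi\gamma_X^{-1}$ is a function of $t^m$. For $v\in L_j$, the element $\Psi v$ has class $j$, which gives the description of $L_j$. Finally, filter $W$ and $tW$ by powers of $t$. Their graded pieces of degree $e$ are $Z_e$ and $Z_{e-1}$, and \eqref{type} follows.
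\end{proof}

We call $X$ the \emph{flag of}\/ $W$.

\section{The $\sigma$-model and its extended solutions}\label{sec:model}

The facts in this section are essentially known, see \cite{bykov-solutions,bykov-complex,bykov-nilpotent}. We present them in the form that we shall need. Maps are smooth, $z=x+\mathrm iy$ is a local coordinate on $S^2$, and $\pa=\pa/\pa z$, $\pb=\pa/\pa\bar z$. We identify a matrix-valued form of type $(1,0)$ or $(0,1)$ with its coefficient $B$, and put
$$
\|B\|^2=\frac1\pi\int_{S^2}\tr(BB^*)\,\dd x\,\dd y .
$$

\subsection{The action and the field equation}

Let $X:S^2\to\FF$, so that the $L_j$ and $V_j$ are subbundles of the trivial bundle. For $j\neq k$, let $B_{jk}=\pi_j\,\pa\pi_k:L_k\to L_j$ be the second fundamental form, and put $B_{jj}=0$. Then $\pi_k\,\pb\pi_j=-B_{jk}^*$ for $j\neq k$. The \emph{current} and the \emph{action} of $X$ are
$$
A=A(X)=\sum_{j<k}B_{jk}\,,\qquad S(X)=\|A\|^2=\sum_{j<k}\|B_{jk}\|^2 .
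$$
Up to a constant factor, $S$ is the $\pb$-energy for the normal metric, with respect to the complex structure for which the $V_j$ vary holomorphically. By a \emph{solution} we mean a critical point of $S$.

Let $\p$ be the bundle of matrices which preserve every $V_j$, and let $\n$ be the bundle of those which map each $V_j$ into $V_{j-1}$. Thus $A$ takes values in $\n$, and $\p^\perp$ consists of the adjoints of the elements of $\n$. Say that a $(0,1)$-form $C$ is \emph{adapted} to $X$ if the operator $\pb+C$ preserves every $V_j$. For $j<k$, the block of this operator from $L_j$ to $L_k$ is $\pi_kC\pi_j-B_{jk}^*$. Hence \emph{$C$ is adapted if and only if its component in $\p^\perp$ is $A^*$}. In particular,
\begin{equation}\label{least}
S(X)=\min\{\|C\|^2: C\text{ is adapted to }X\}.
\end{equation}
If $g:S^2\to\GL$, then $C$ is adapted to $X$ if and only if its gauge transform
$$
g\cdot C=gCg^{-1}-(\pb g)g^{-1}
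$$
is adapted to $gX$.

\begin{lemma}\label{le:variation}
Put $\EE(X)=\pb A+[A^*,A]$. For any complex matrix-valued function $u$,
$$
\frac{\dd}{\dd s}\Big|_{s=0}S(e^{su}X)=\frac2\pi\Rea\int_{S^2}\tr\bigl(u\,\EE(X)\bigr)\,\dd x\,\dd y .
$$
Hence $X$ is a solution if and only if\/ $\EE(X)=0$.
\end{lemma}

\begin{proof}
By \eqref{least}, the function $\|e^{su}\cdot A^*\|^2-S(e^{su}X)$ is non-negative and vanishes at $s=0$. So its two terms have the same derivative there. The derivative of $e^{su}\cdot A^*$ is $-\pb u-[A^*,u]$, and the formula follows on integrating by parts.
\end{proof}

Thus the field equation says that $A\,\dd z$ is a holomorphic $1$-form with values in the endomorphisms of the holomorphic bundle $(\cn^n,\pb+A^*)$.

\subsection{Instantons}

The homotopy class of a map of given type is determined by the degrees $q_j=\deg L_j$, whose sum is zero. Let $S_j(X)$ be the action of the cyclically permuted flag $(L_{j+1},\dots,L_{m-1},L_0,\dots,L_j)$, so that $S_{m-1}=S$. The Chern--Weil formula reads $\deg V_j=\sum_{a\leq j<b}\bigl(\|B_{ab}\|^2-\|B_{ba}\|^2\bigr)$, whence
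\begin{equation}\label{cyclic}
S(X)=S_j(X)+\deg V_j\,.
\end{equation}
So the functionals $S_j$ all have the same critical points and the same local minima.

\begin{definition}
A map $X:S^2\to\FF$ is an \emph{instanton} if $S_j(X)=0$ for some $j$, that is, if it is holomorphic after a cyclic permutation of the $L_j$.
\end{definition}

\begin{proposition}\label{pr:instanton}
We have $S(X)\geq\max_j\deg V_j$, with equality precisely for the instantons. Every homotopy class contains an instanton, so the instantons are exactly the minimizers of\/ $S$ in their classes.
\end{proposition}

\begin{proof}
The first statement follows from \eqref{cyclic}. For the second, choose $j$ with $\deg V_j$ maximal. After the corresponding cyclic permutation, all the $V_k$ have degree at most $0$. Any homology class of a flag manifold with this property is represented by a holomorphic map from $S^2$ \cite[Th\'eor\`eme 1]{perrin}.
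\end{proof}

\subsection{Extended solutions}

For a matrix-valued $(1,0)$-form $A$ and $\lambda\in S^1$, put
$$
\theta_A=(\lambda^{-1}-1)A\,\dd z+(1-\lambda)A^*\dd\bar z .
$$
With $\EE=\pb A+[A^*,A]$, the curvature of this connection form is
\begin{equation}\label{curvature}
\dd\theta_A+\theta_A\wedge\theta_A=\bigl((1-\lambda^{-1})\EE+(1-\lambda)\EE^*\bigr)\,\dd z\wedge\dd\bar z .
\end{equation}
Hence $X$ is a solution if and only if there is a map $\Phi:S^2\to\Omega\U n$ with $\Phi^{-1}\dd\Phi=\theta_{A(X)}$. Such a map is an \emph{extended solution} in the sense of \cite{uhlenbeck}. It is unique if we require that $\Phi(z_0)=I$ at a fixed base point $z_0$. We use three standard facts.

\begin{enumerate}
\item[(L1)] An extended solution on $S^2$ with $\Phi(z_0)=I$ is a Laurent polynomial in $\lambda$ of bounded degree \cite[Theorem 11.5]{uhlenbeck}.

\item[(L2)] Every smooth loop $F$ in $\GL$ factorizes uniquely as $F=Ub$, where $U\in\Omega\U n$ and $b$ extends to a holomorphic map from the unit disc to $\GL$. Both factors depend smoothly on $F$ \cite[Theorem 8.1.1]{pressley-segal}.

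\item[(L3)] For any map $U:S^2\to\Omega\U n$, write $U^{-1}\pb U=\sum_{k\in\zn}\lambda^kc_k$. Then
$$
\deg U=\sum_k k\,\|c_k\|^2
$$
is a homotopy invariant. Indeed, it is the integral over $U$ of the closed left-invariant $2$-form $(\xi,\eta)\mapsto-(2\pi)^{-2}\int_{S^1}\tr(\xi\,\dd\eta)$, see \cite[Chapter 4]{pressley-segal}.
\end{enumerate}

In particular, a solution $X$ with extended solution $\Phi$ has $S(X)=\deg\Phi$.

\section{Explicit formulae for all solutions}\label{sec:formulae}

\subsection{Admissible families of lattices}

By a \emph{family of lattices} we mean a smooth map $W$ from $S^2$ to a Grassmannian of some $t^{-N}\HH_+/t^N\HH_+$ whose values are lattices. Inclusions involving $\pa$ or $\pb$ refer to sections of $W$.

\begin{definition}
A family of symmetric lattices is \emph{admissible} if
$$
\pb W\subset W\quad\text{and}\quad t^{m-1}\pa W\subset W .
$$
\end{definition}

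Symmetric families with the stronger property $t\,\pa W\subset W$ were studied by A.~Aleman, R.~Pacheco and Wood \cite{apw}; they give primitive harmonic maps. The next result is a lattice version of the gauge equivalence in \cite{bykov-cyclic}.

\begin{proposition}\label{pr:admissible}
A map $X:S^2\to\FF$ is a solution if and only if it is the flag of an admissible family.
\end{proposition}

\begin{proof}
Let $W=\Psi\HH_+$ be a family of symmetric lattices with flag $X$. Write $\Psi$ as in \eqref{Psi-Phi}, and put $\lambda=t^m$. Since $\Psi^{-1}\pb\Psi=-(\Psi^{-1}\pa\Psi)^*$, the family is admissible if and only if $\Psi^{-1}\pa\Psi$ involves only the powers $t^{1-m},\dots,t^0$. Now $\pi_j(\pa\gamma_X)\pi_k=(t^k-t^j)B_{jk}$, so that
$$
\pi_j(\Psi^{-1}\pa\Psi)\pi_k=t^{k-j}\bigl(\pi_j(\Phi^{-1}\pa\Phi)\pi_k+B_{jk}\bigr)-B_{jk}\,.
$$
The expression in brackets is a Laurent polynomial in $\lambda$ whose value at $\lambda=1$ is $B_{jk}$. So $W$ is admissible if and only if that expression equals $\lambda^{-1}B_{jk}$ for $j<k$, and $B_{jk}$ for $j\geq k$. This says that $\Phi^{-1}\pa\Phi=(\lambda^{-1}-1)A(X)$, equivalently, $\Phi^{-1}\dd\Phi=\theta_{A(X)}$.

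Thus the flag of an admissible family is a solution. Conversely, a solution has an algebraic extended solution $\Phi$ by (L1), and then \eqref{Psi-Phi} defines an admissible family.
\end{proof}

We bound the powers of $t$ which are needed by adapting the normalization of extended solutions in \cite{uhlenbeck,segal}.

\begin{lemma}\label{le:normalize}
Every solution is the flag of an admissible family with $t^{(m-1)n}\HH_+\subset W\subset\HH_+$.
\end{lemma}

\begin{proof}
Start with any admissible family $W$ having the given flag. The sum $\Lambda=\sum_zW(z)$ is a symmetric lattice. So $\Lambda=\Gamma(t^m)\gamma(t)\HH_+$, where $\Gamma\in\Omega_\alg\U n$ and $\gamma=\gamma_Y$ for some constant flag $Y$. Replacing $W$ by $\Gamma(t^m)^{-1}W$ changes neither its admissibility nor its flag. We may therefore assume that $\Lambda=\gamma\HH_+$, so that $t^{m-1}\HH_+\subset\Lambda\subset\HH_+$.

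Consider $W'=\gamma^{-1}W$. This family is closed under $\pb$ and $t^{m-1}\pa$, and its values span $\HH_+$. Away from a finite set, its leading spaces $Z'_e$ form holomorphic subbundles with $\pa Z'_e\subset Z'_{e+m-1}$. The fibres of $Z'_0$ span $\cn^n$; in particular $\rank Z'_0\geq1$. If $e\geq0$ and $Z'_e=Z'_{e+m-1}$, then $Z'_e$ is constant and contains $Z'_0$, so it equals $\cn^n$. Hence $\rank Z'_{k(m-1)}\geq k+1$ for $0\leq k\leq n-1$.

It follows that $W'$ contains $t^{(m-1)(n-1)}\HH_+$ away from a finite set, and so everywhere, by continuity. Thus $W\supset t^{(m-1)(n-1)}\Lambda\supset t^{(m-1)n}\HH_+$.
\end{proof}

\subsection{The general solution}

Put $N=(m-1)n$. Our data are $n$ polynomials in $t$ of degree less than $N$,
\begin{equation}\label{data}
H_a=t^{j_a}\bigl(h_{a0}+t^mh_{a1}+t^{2m}h_{a2}+\cdots\bigr)\qquad(a=1,\dots,n),
\end{equation}
where $j_a\in\{0,\dots,m-1\}$ and the $h_{ai}$ are \emph{arbitrary} $\cn^n$-valued rational functions of $z$, possibly zero. Starting from $\Psi_0=I$, define, for $i=1,\dots,N$,
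\begin{equation}\label{recursion}
\begin{split}
\beta_i&=\spa\bigl\{P_0\bigl(t^{k(m-1)}\,\Psi_{i-1}^{-1}\,\pa^kH_a\bigr):1\leq a\leq n,\ 0\leq k\leq n-1\bigr\},\\
\Psi_i&=\Psi_{i-1}(\pi_{\beta_i}+t\pi_{\beta_i}^\perp).
\end{split}
\end{equation}

\begin{theorem}\label{th:all}
For any data \eqref{data}, there is a unique solution $X:S^2\to\FF$ such that, away from a finite set,
\begin{equation}\label{formula}
\sum_{j=0}^{m-1}\omega^j\pi_j=(\pi_{\beta_1}+\omega\pi_{\beta_1}^\perp)\cdots(\pi_{\beta_N}+\omega\pi_{\beta_N}^\perp).
\end{equation}
Every solution, of every type, is obtained in this way.
\end{theorem}

\begin{proof}
Consider
\begin{equation}\label{generate}
W=\sum_{a=1}^n\sum_{k=0}^{n-1}\cn[t]\;t^{k(m-1)}\pa^kH_a+t^N\HH_+\,.
\end{equation}
(This is the analogue of M.~A.~Guest's formula \cite{guest} for harmonic maps.) Away from a finite set, it defines a rational map to a Grassmannian of $\HH_+/t^N\HH_+$, which extends holomorphically to $S^2$. Each generator has a definite class. The operator $t^{m-1}\pa$ sends each generator to another one or, when $k=n-1$, into $t^N\HH_+$. So $W$ is admissible away from a finite set, and hence everywhere. Its flag is a solution by Proposition \ref{pr:admissible}, and is given by \eqref{formula} because of Lemmas \ref{le:segal} and \ref{le:symmetric}.

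Conversely, given a solution, choose $W$ as in Lemma \ref{le:normalize}. Let $K=\cn(z)$ and let $\mathcal W$ be the set of rational sections of $W$. These span $W$, since holomorphic bundles on $S^2$ are algebraic. Now $\mathcal W$ is a $K[t]$-module lying between $t^NK^n[t]$ and $K^n[t]$, so it is free of rank $n$. It is invariant under $t\mapsto\omega t$. We can therefore choose $H_1,\dots,H_n\in\mathcal W$, each of a definite class, which give a basis of $\mathcal W/t\mathcal W$. By iteration,
$$
\mathcal W=\sum_aK[t]H_a+t^NK^n[t].
$$
This remains true if we discard the terms of degree at least $N$ in the $H_a$, which are then of the form \eqref{data}. As $\mathcal W$ is closed under $t^{m-1}\pa$, the family $W$ is given by \eqref{generate}.
\end{proof}

The type of the solution is found by applying \eqref{type} to \eqref{generate}; this only involves the ranks of matrices of rational functions.

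\begin{example}\label{ex:frenet}
Let $m=n$, and take just one non-zero polynomial
$$
H=t^{n-1}\bigl(h_0+t^nh_1+\dots+t^{(n-2)n}h_{n-2}\bigr),
$$
where $h_0$ spans a full curve in $\cn P^{n-1}$. The leading spaces grow by one dimension at each of the exponents $(k+1)(n-1)$ \ $(0\leq k\leq n-1)$. These are distinct modulo $n$, so we get a solution in the full flag manifold for every choice of $h_1,\dots,h_{n-2}$.

Let $f_0,\dots,f_{n-1}$ be the Frenet lines, obtained by orthogonalizing $h_0,\pa h_0,\dots,\pa^{n-1}h_0$. When $h_1,\dots,h_{n-2}$ vanish, the solution is the \emph{reversed Frenet flag} $L_j=f_{n-1-j}$. When $n=3$ and $h_1$ is arbitrary, Lemma \ref{le:symmetric} gives
$$
L_1=f_1,\qquad L_2=\spa\{h_0+\pi_{f_2}h_1\}.
$$
These are the solutions of \cite{bykov-solutions} which depend on a full plane curve and one further rational function.
\end{example}

\section{Local minima of the action}\label{sec:minima}

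We first show that, at a local minimum, all Jacobi fields are integrable. This lets us transport minimality around a circle of associated solutions. We then average the action over that circle.

\subsection{Reduction to finite dimensions}\label{subsec:reduction}

Let $X$ be a solution. Nearby maps can be written uniquely as $e^vX$, where $v$ is a small skew-Hermitian matrix function with $\pi_jv\pi_j=0$ for all $j$. Since $S$ is a positive multiple of the Dirichlet energy plus the integral of a $2$-form, its Hessian $Q$ at $X$ is given by a self-adjoint elliptic operator which is bounded below. The kernel $\JJ$ of that operator is the space of \emph{Jacobi fields}. By Lemma \ref{le:variation}, these are the $v$ with $\EE(e^{sv}X)=O(s^2)$.

We use the Lyapunov--Schmidt reduction for analytic functionals, see \cite[Chapter 3]{simon}. This gives real-analytic maps
$$
v(\zeta)=\zeta+O(|\zeta|^2),\qquad f(\zeta)=S(e^{v(\zeta)}X)-S(X)=O(|\zeta|^3),
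$$
defined for small $\zeta\in\JJ$, with $v(\zeta)$ smooth and $v(\zeta)-\zeta\perp\JJ$. They have the following properties.
\begin{enumerate}
\item[(R1)] The $L^2$-gradient of $v\mapsto S(e^vX)$ at $v(\zeta)$ is $\nabla f(\zeta)$. Every solution near $X$ is of the form $e^{v(\zeta)}X$ with $\nabla f(\zeta)=0$.
\item[(R2)] If $Q\geq0$ and $f\equiv0$, then $X$ is a local minimum of $S$ in the $C^{2,\alpha}$ topology.
\end{enumerate}
To see (R2), note that $Q$ is then coercive on $\JJ^\perp$ for the $H^1$-norm, and so are the Hessians at nearby points. Hence $S$ is convex, near $X$, on each slice $v(\zeta)+\JJ^\perp$, and is least at $v(\zeta)$.

\subsection{Approximate solutions}

Let $k\geq2$. Call a smooth path $X_s$ with $X_0=X$ a \emph{solution modulo $s^k$} if $\EE(X_s)=O(s^k)$.

\begin{lemma}\label{le:integrate}
If $X_s$ is a solution modulo $s^k$, there is a smooth path $\Phi_s:S^2\to\Omega\U n$, unique modulo $s^k$, with $\Phi_s(z_0)=I$ and $\Phi_s^{-1}\dd\Phi_s=\theta_{A(X_s)}+O(s^k)$.
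\end{lemma}

\begin{proof}
Start with $\Phi_s=\Phi$, the extended solution of $X$. Suppose that, for some $i$ with $1\leq i<k$, we have arranged that $\Phi_s^{-1}\dd\Phi_s=\theta_{A(X_s)}-s^i\sigma+O(s^{i+1})$. By \eqref{curvature}, $\theta_{A(X_s)}$ is flat modulo $s^k$. Taking the coefficient of $s^i$ in its curvature shows that $\Phi\sigma\Phi^{-1}$ is closed. Write it as $\dd u$ with $u(z_0)=0$. Then $u$ is skew-Hermitian and vanishes at $\lambda=1$, and replacing $\Phi_s$ by $\exp(s^iu)\Phi_s$ removes the error of order $i$. As $u$ is determined at each step, uniqueness follows as well.
\end{proof}

The next lemma says that the real parameter $s$ can be made complex, with an error of a special form.

\begin{lemma}\label{le:complexify}
Let $X_s$ be a solution modulo $s^k$. Then there is a smooth family of maps $Y_\ep:S^2\to\FF$, defined for small $\ep\in\cn$, such that $Y_s$ agrees with $X_s$ modulo $s^k$ for real $s$, and
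$$
\EE(Y_\ep)=\ep^kr+\bar\ep^kr'
$$
with $r$ and $r'$ smooth in $(\ep,z)$.
\end{lemma}

\begin{proof}
Write $X_s=g_sX$ with $g_s:S^2\to\U n$ and $g_0=I$, and let $\Phi_s$ be as in Lemma \ref{le:integrate}. Let $\mathcal A$ be the algebra of smooth matrix-valued loops which extend holomorphically to the disc. The form $g_s^{-1}\cdot A(X_s)^*$ is adapted to $X$. So $F=\Phi_sg_s$ satisfies, modulo $s^k$,
\begin{equation}\label{complex-conditions}
F^{-1}\pb F\in A(X)^*+\p+\lambda\mathcal A,\qquad F^{-1}\pa F\in\lambda^{-1}\n+\mathcal A ,
\end{equation}
where $\p$ and $\n$ belong to the fixed map $X$. Let $F_\ep$ be the Taylor polynomial in $s$ of $\Phi_sg_s$ of degree $k-1$, evaluated at $s=\ep\in\cn$. It is invertible for small $\ep$. The right-hand sides of \eqref{complex-conditions} are complex affine spaces, so $F_\ep$ satisfies \eqref{complex-conditions} modulo $\ep^k$.

Factorize $F_\ep=Ub$ by (L2), and put $Y_\ep=b(0)X$. For real $s$, the factors of $\Phi_sg_s$ are $\Phi_s$ and $g_s$, so $Y_s$ agrees with $X_s$ modulo $s^k$.

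Write $\equiv$ for equality modulo terms $\ep^kr+\bar\ep^kr'$ with $r,r'$ smooth in $(\ep,z,\lambda)$. This relation is preserved by $\pa$ and $\pb$, by taking adjoints, and by projection onto the positive or negative powers of $\lambda$. From $U^{-1}\dd U=b(F_\ep^{-1}\dd F_\ep)b^{-1}-(\dd b)b^{-1}$ we get
$$
U^{-1}\pb U\equiv C(\lambda),\qquad U^{-1}\pa U\equiv\lambda^{-1}a+C'(\lambda).
$$
Here $C,C'\in\mathcal A$, the form $C(0)$ is adapted to $Y_\ep$, and $a$ lies in the bundle $\n$ of $Y_\ep$. Since $U$ is unitary, $U^{-1}\pb U=-(U^{-1}\pa U)^*$. Comparing positive powers of $\lambda$ gives $C(\lambda)\equiv C(0)-\lambda a^*$. As $U=I$ at $\lambda=1$, it follows that $C(0)\equiv a^*$. Taking components in the bundle $\p^\perp$ of $Y_\ep$ now gives $A(Y_\ep)\equiv a$. Thus $\theta_{A(Y_\ep)}\equiv U^{-1}\dd U$, which is flat, and $\EE(Y_\ep)\equiv0$ by \eqref{curvature}.
\end{proof}

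\begin{proposition}\label{pr:integrable}
If $X$ is a local minimum of $S$ in the $C^\infty$ topology, then $f\equiv0$. Hence every Jacobi field along $X$ is tangent to a smooth path of solutions.
\end{proposition}

\begin{proof}
Suppose that $f$ has a non-zero leading term $f_{k+1}$, of degree $k+1\geq3$. Choose $\zeta$ with $f_{k+1}(\zeta)\neq0$. By (R1), the path $X_s=e^{v(s\zeta)}X$ is a solution modulo $s^k$. Let $Y_\ep$ be as in Lemma \ref{le:complexify}.

By Lemma \ref{le:variation}, both first derivatives of $\ep\mapsto S(Y_\ep)$ lie in the ideal generated by $\ep^k$ and $\bar\ep^k$. So, by Euler's identity,
$$
S(Y_\ep)=S(X)+p(\ep)+O(|\ep|^{k+2}),
$$
where $p$ is a linear combination of $\ep^{k+1}$, $\ep^k\bar\ep$ and their conjugates. As $k\geq2$, the mean of $p$ over the circle $|\ep|=1$ is zero.

On the other hand, $Y_s$ agrees with $X_s$ modulo $s^k$, and the first variation at $X_s$ is $O(s^k)$. Hence $S(Y_s)=S(X_s)+O(s^{2k})$, and so $p(1)=f_{k+1}(\zeta)\neq0$. Thus $p$ takes negative values, which contradicts minimality. The last statement follows from (R1).
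\end{proof}

\subsection{The associated family}

Let $X$ be a solution with current $A$ and extended solution $\Phi$, where $\Phi(z_0)=I$. For $\mu\in S^1$, put $g=\Phi(\mu)$ and $X^\mu=gX$. Then $g\cdot A^*=\mu\,gA^*g^{-1}$. This form is adapted to $X^\mu$ and lies in its bundle $\p^\perp$, so
\begin{equation}\label{associated}
A(X^\mu)=\bar\mu\,gAg^{-1}.
\end{equation}
It follows that $X^\mu$ is a solution with the same action as $X$, and that its extended solution is $\lambda\mapsto\Phi(\lambda\mu)\Phi(\mu)^{-1}$. In particular, $(X^\mu)^{\bar\mu}=X$.

In the next proof we deduce constancy of the index from constancy of the nullity; for this device, see \cite{montiel-ros,karpukhin}.

\begin{proposition}\label{pr:associated}
If $X$ is a local minimum of $S$ in the $C^\infty$ topology, then every $X^\mu$ is a local minimum in the $C^{2,\alpha}$ topology.
\end{proposition}

\begin{proof}
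By Lemma \ref{le:integrate}, the construction of $X^\mu$ applies to solutions modulo $s^2$, and \eqref{associated} holds to that order. It therefore induces a linear map from the Jacobi fields along $X$ to those along $X^\mu$. The same construction with $\bar\mu$ gives its inverse. So the Hessians at the $X^\mu$ form a continuous family of self-adjoint elliptic operators whose kernels have constant dimension. No eigenvalue can then change sign, and all these Hessians are non-negative.

The construction also sends smooth paths of solutions to smooth paths of solutions. By Proposition \ref{pr:integrable}, every Jacobi field $\zeta$ along $X^\mu$ is thus tangent to such a path. If $f^\mu$ is the reduced function at $X^\mu$, then (R1) gives $\nabla f^\mu(s\zeta+O(s^2))=0$. The gradient of the leading term of $f^\mu$ must then vanish at every $\zeta$, so $f^\mu\equiv0$. Now apply (R2).
\end{proof}

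\subsection{Local minima are instantons}

\begin{theorem}\label{th:minima}
Let $X:S^2\to\FF$ be a local minimum of $S$ in the $C^\infty$ topology. Then $X$ is an instanton. In particular, it minimizes $S$ in its homotopy class.
\end{theorem}

\begin{proof}
As in Proposition \ref{pr:instanton}, we may permute the $L_j$ cyclically so that the homotopy class of $X$ contains a holomorphic map. We must show that $S(X)=0$.

Hermitian bundles on $S^2$ are determined by rank and degree, so that holomorphic map is of the form $hX$ with $h:S^2\to\U n$. Then $h^{-1}\pb h$ is adapted to $X$. Put $\eta=h^{-1}\pb h-A^*$, so that $A^*+\ep\eta$ is adapted to $X$ for all $\ep\in\cn$.

\smallskip
\emph{Step 1: the bundle $(\cn^n,\pb+A^*+\ep\eta)$ is holomorphically trivial for small $\ep\neq0$.}
A bundle of degree zero on $S^2$ is trivial if and only if its $\pb$-operator, twisted by $\mathcal O(-1)$, is invertible. Our twisted operators are Fredholm of index zero, depend holomorphically on $\ep$, and are invertible at $\ep=1$. By the analytic Fredholm theorem, they are invertible outside a discrete set of values of $\ep$.

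\smallskip
\emph{Step 2: a deformation of\/ $\Phi$.}
For $\lambda\in S^1$, put $C_\ep(\lambda)=(1-\lambda)A^*+\ep\eta$. When $\ep=0$ this is $\Phi^{-1}\pb\Phi$, so it defines a trivial bundle. The same is therefore true for small $\ep$, uniformly in $\lambda$. Hence there is a unique $\GL$-valued solution of
$$
F^{-1}\pb F=C_\ep(\lambda),\qquad F(z_0)=I .
$$
It is smooth in $(\ep,z,\lambda)$ and equals $\Phi$ when $\ep=0$. Factorize $F=Ub$ by (L2), and put $Y=b(0)X$. Then
$$
U^{-1}\pb U=b\cdot C_\ep=\sum_{k\geq0}\lambda^kc_k\,,\qquad c_0=b(0)\cdot(A^*+\ep\eta).
$$
Thus $c_0$ is adapted to $Y$ and, for small $\ep\neq0$, the bundle $(\cn^n,\pb+c_0)$ is trivial. Since $U$ is homotopic to $\Phi$, (L3) gives
\begin{equation}\label{degree}
\sum_{k\geq1}k\,\|c_k\|^2=S(X).
\end{equation}

\smallskip
\emph{Step 3: averaging.}
As $\ep\to0$, the maps $U(\mu)Y$ tend smoothly to $X^\mu$, uniformly in $\mu\in S^1$. By Proposition \ref{pr:associated} and compactness, we can fix a small $\ep\neq0$ for which $S(U(\mu)Y)\geq S(X)$ for all $\mu$. The form
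$$
U(\mu)\cdot c_0=-U(\mu)\Bigl(\sum_{k\geq1}\mu^kc_k\Bigr)U(\mu)^{-1}
$$
is adapted to $U(\mu)Y$. Apply \eqref{least} and average over $\mu$ to obtain
$$
S(X)\leq\sum_{k\geq1}\|c_k\|^2 .
$$
Comparison with \eqref{degree} shows that $c_k=0$ for $k\geq2$. As $U=I$ at $\lambda=1$, we also have $c_1=-c_0$. Thus $U^{-1}\dd U=\theta_a$ with $a=c_0^*$. By \eqref{curvature}, $a\,\dd z$ is a holomorphic $1$-form on $S^2$ with values in the endomorphisms of the trivial bundle $(\cn^n,\pb+c_0)$. So $a=0$, and \eqref{degree} gives $S(X)=0$.
\end{proof}

The hypothesis cannot be weakened to non-negativity of the second variation.

\begin{example}\label{ex:stable}
Let $m=3$, and let $\ell\subset\cn^2$ be the tautological line bundle over $S^2$. For $a\in\zn/3\zn$, let $X_a$ be the flag in $\cn^2$ with $L_a=\ell$, $L_{a+1}=\ell^\perp$ and $L_{a+2}=0$. Its only non-zero second fundamental form is $B_{a+1,a}$, so $S_j(X_a)=\delta_{aj}$. The direct sum
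$$
X=X_0\oplus X_1\oplus X_2:S^2\to\U6/\U2^3
$$
is a solution with $S_j(X)=1$ for all $j$. It is null-homotopic and is not an instanton. However, the sum of any two of the $X_a$ is an instanton.

The torus $\U1^3$, acting by scalars on the three copies of $\cn^2$, fixes $X$ and preserves $S$. So the Hessian at $X$ splits over the isotypic components of this action. One component consists of the variations of the $X_a$ separately. Each of the other three consists of variations of some $X_a\oplus X_b$ which leave the third summand fixed. In every case we are varying instantons, so the Hessian is non-negative. By Theorem \ref{th:minima}, $X$ is nevertheless not a local minimum.
\end{example}

\section{Flag manifolds of compact simple groups and the values of the action}\label{sec:groups}

\subsection{The model for a general group}

Let $G$ be a compact connected simple Lie group with trivial centre, with complexified Lie algebra $\g$. Let $B\mapsto B^*$ be the conjugate-linear map which is $-1$ on the Lie algebra of $G$. Let $(\cdot,\cdot)$ be the invariant bilinear form for which the coroots of long roots have square length $2$. The Killing form is then $\kappa\,(\cdot,\cdot)$ for some $\kappa>0$. We define $\|B\|$ using $(B,B^*)$ in place of $\tr(BB^*)$; for $\mathfrak{sl}(n,\cn)$, this changes nothing.

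A flag manifold of $G$ is a conjugacy class of parabolic subalgebras of $\g$. A map $X$ from $S^2$ into it gives a bundle $\p$ of such subalgebras, with nilradicals $\n$. Call $C$ adapted if $\pb+\ad C$ preserves $\p$. The holomorphic tangent space of the target is $\g/\p$, so there is a unique $\n$-valued form $A$ with $A^*$ adapted. The action is $S(X)=\|A\|^2$.

Lemma \ref{le:variation} and \eqref{curvature} hold with the same proofs. So a solution has an extended solution $\Phi:S^2\to\Omega G$, which is algebraic by (L1) applied in the adjoint representation. With our choice of $(\cdot,\cdot)$, the $2$-form in (L3) has integral periods \cite[\S 4.4]{pressley-segal}. Hence \emph{the action $S(X)=\deg\Phi$ of any solution is an integer}, just as for harmonic spheres \cite{valli,segal}.

\subsection{An upper bound for full flag manifolds}

Now let the target be $G/T$, the manifold of Borel subalgebras, and let the roots of $\n$ be the positive ones. The homotopy class of $X$ is described by the coweight $q$ such that the line bundle associated to a character $\nu$ of $T$ has degree $\nu(q)$. Let $q^+$ be the dominant element in the Weyl group orbit of $q$, and let $\rho^\vee$ be the sum of the fundamental coweights.

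We need the following normal form of F.~E.~Burstall and M.~A.~Guest \cite[Theorem 4.5]{burstall-guest}. After an algebraic extended solution has been multiplied on the left by a suitable constant algebraic loop, there is a sum $\xi$ of distinct fundamental coweights such that, away from a discrete set,
\begin{equation}\label{bruhat}
\Phi(z)=b\,\lambda^\xi\,c .
\end{equation}
Here $b$ and $c$ depend on $z$, and are algebraic loops in the complexification of $G$ which are regular at $\lambda=0$.

\begin{theorem}\label{th:bound}
Every solution $X:S^2\to G/T$ in the homotopy class $q$ satisfies
$$
S(X)\leq(\rho^\vee,q^+).
$$
\end{theorem}

\begin{proof}
Normalize $\Phi$ as in \eqref{bruhat}, and let loops act by the adjoint representation. Put $\HH_+=\g[\lambda]$ and $W=\Phi\HH_+$. Since $\Phi^{-1}\pb\Phi=(1-\lambda)A^*$, the family $W$ is holomorphic, and $\Phi$ identifies $W/\lambda W$ with $E=(\g,\pb+\ad A^*)$. Choose $r\geq1$ with $r\geq\alpha(\xi)$ for all roots $\alpha$. Then $\lambda^rW\subset\HH_+\subset\lambda^{-r}W$, and also $\lambda^{2r}\HH_+\subset\lambda^rW$.

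Consider the subbundle $\lambda^rW/\lambda^{2r}\HH_+$ of the trivial bundle $\HH_+/\lambda^{2r}\HH_+$. Its second fundamental form sends $\lambda^r\Phi w$ to $\lambda^{r-1}\Phi\,[A,w(0)]$, and so has pointwise square norm $\kappa\,(A,A^*)$. By the Chern--Weil formula, the quotient bundle $\HH_+/\lambda^rW$ has degree $\kappa\,S(X)$.

Filter the sheaf of holomorphic sections of this quotient by its intersections with the $\lambda^{-i}W/\lambda^rW$ \ $(-r\leq i\leq r)$. The successive quotients $E_i$ are subsheaves of $\lambda^{-i}W/\lambda^{1-i}W\cong E$, and
\begin{equation}\label{sum-degrees}
\kappa\,S(X)=\sum_{-r<i\leq r}\deg E_i\,.
\end{equation}
By \eqref{bruhat}, $\Phi^{-1}(\HH_+\cap\lambda^{-i}W)=c^{-1}(\lambda^{-\xi}\HH_+\cap\lambda^{-i}\HH_+)$. So, at a general point, the fibre of $E_i$ is $c(0)^{-1}\g_{\geq i}$, where $\g_{\geq i}$ is the sum of the eigenspaces of $\ad\xi$ with eigenvalue at least $i$.

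The subspace $\g_{\geq i}$ is stable under the standard Borel subgroup. Its top exterior power is therefore the highest weight line of an irreducible submodule $R_i$ of the exterior algebra of $\g$, with highest weight
$$
\chi_i=\sum_{\alpha(\xi)\geq i}\alpha .
$$
It follows that the line bundle $\det E_i$ has a non-zero holomorphic map to the bundle $(R_i,\pb+A^*)$. Since $A^*$ is adapted, $X$ is a holomorphic reduction of that bundle to the Borel subgroup. So it has a holomorphic filtration whose quotients are line bundles of degrees $\nu(q)$, where $\nu$ runs over the weights of $R_i$. Hence
$$
\deg E_i\leq\max_\nu\nu(q)=\chi_i(q^+).
$$
Each root $\alpha$ occurs in $\chi_i$ for exactly $\alpha(\xi)+r$ of the indices in \eqref{sum-degrees}, and the sum of all the roots is zero. Also, $0\leq\alpha(\xi)\leq\alpha(\rho^\vee)$ for each positive root $\alpha$. We conclude that
$$
\kappa\,S(X)\leq\sum_\alpha\alpha(\xi)\,\alpha(q^+)\leq\sum_\alpha\alpha(\rho^\vee)\,\alpha(q^+)=\kappa\,(\rho^\vee,q^+).\qedhere
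$$
\end{proof}

\begin{corollary}
On each homotopy class of maps $S^2\to G/T$, the action has only finitely many critical values. Every null-homotopic solution is constant. For full flags in $\cn^n$, the action of a solution is an integer satisfying \eqref{two-sided}.
\end{corollary}

\begin{proof}
The critical values are integers between $0$ and $(\rho^\vee,q^+)$. If $q=0$, then $X$ is a null-homotopic holomorphic curve, so it is constant. For flags in $\cn^n$, we have $(\rho^\vee,q^+)=\frac12\sum_{j<k}|q_j-q_k|$, and the lower bound is Proposition \ref{pr:instanton}.
\end{proof}

\begin{example}
(i) The reversed Frenet flag of any full rational curve (Example \ref{ex:frenet}) attains the upper bound in \eqref{two-sided}. Indeed, its only non-zero second fundamental forms are the $B_{j,j+1}$. Hence $\|B_{j,j+1}\|^2=\deg V_j$ and $S=\sum_j\deg V_j=\frac12\sum_{j<k}(q_j-q_k)$. Each $B_{j,j+1}$ is a non-zero holomorphic $1$-form with values in $\mathrm{Hom}(L_{j+1},L_j)$, so the $q_j$ are decreasing.

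(ii) Theorem \ref{th:bound} is sharp for every $G$. Compose an antiholomorphic diffeomorphism $S^2\to\cn P^1$ with the embedding $\cn P^1\to G/T$ given by a principal $\mathfrak{sl}(2,\cn)$. The current of the composition is the image of the original current, so we obtain a solution. It has $q=2\rho^\vee$ and $S=\frac12(q,q)=(\rho^\vee,q)$.

(iii) The theorem does not extend to partial flag manifolds. The middle Frenet line of a conic is a harmonic map $S^2\to\cn P^2$ of degree zero. Composing it with rational maps of $S^2$ gives null-homotopic solutions of arbitrarily large action.
\end{example}

\end{document}
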